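\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\f}{\mathfrak f}
\newcommand{\bP}{\mathbf P}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{\bf Group-like universal Vassiliev invariants,\\ closed surfaces, and handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

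\begin{abstract}
The Kontsevich integral extends to a group-like universal Vassiliev invariant of links in $\Sigma\times[0,1]$ for every surface $\Sigma$ with boundary. We prove that there is no such invariant when $\Sigma$ is a closed surface of negative Euler characteristic. In this case the filtered algebra of Vassiliev invariants is not even isomorphic to its associated graded algebra. We also show that a compact orientable $3$-manifold whose fundamental group is not virtually solvable has a group-like universal invariant with values in labeled chord diagrams if and only if it is a handlebody, possibly with balls removed. The obstruction comes from cup products in link complements in finite coverings.
\end{abstract}

\section*{Introduction}

The Kontsevich integral of links in $\R^3$ is universal and has group-like values (\cite{Kon}, \cite{BN1}). These two properties identify the algebra of Vassiliev invariants with the graded algebra of weight systems. Andersen, Mattes, and Reshetikhin extended the integral to $\Sigma\times[0,1]$ for oriented surfaces $\Sigma$ with boundary, that is, to handlebodies (\cite{AMR}). Lieberum formulated both properties for an arbitrary $3$-manifold $M$, using chord diagrams labeled by $\pi_1(M)$ (\cite{Lie}). He constructed invariants with these properties for non-orientable surfaces with boundary, for the projective plane, and, after imposing a further relation, for $S^1\times S^2$. He suggested that his constructions might lead to invariants of links in interval bundles over closed surfaces and in closed $3$-manifolds.

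The construction of a universal invariant for closed surfaces is a problem of Kohno (\cite{Oht}, Section~3.10). A configuration space integral for this case had been proposed in the preprint \cite{AM}.\footnote{The invariance proof in \cite{AM} uses a cancellation between the two faces on which a trivalent vertex reaches $\Sigma\times 0$ and $\Sigma\times 1$. These faces are oppositely oriented and three propagators change sign, so the contributions appear to add instead. Nothing below depends on this observation.} Braids on closed surfaces have a universal invariant (\cite{GMP}), which in positive genus cannot respect the composition of braids (\cite{BF}). That obstruction is of a different nature from ours. It is also present for surfaces with boundary, where links do have a group-like universal invariant.

In this paper we show that the known constructions are close to the only possible ones:
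\begin{itemize}
\item If $M$ is an interval bundle over a closed surface of negative Euler characteristic, then the algebra of Vassiliev invariants of links in $M$ is not isomorphic to its associated graded algebra. So Kohno's problem has no group-like solution in genus at least two, even if further relations are imposed on chord diagrams.
\item If $M$ is compact and orientable and $\pi_1(M)$ is not virtually solvable, then $M$ has a group-like universal Vassiliev invariant if and only if it is a handlebody, possibly with balls removed.
\end{itemize}
The group-like property is essential in our proofs. We do not decide whether closed surfaces admit a universal invariant that is merely linear. Virtually solvable groups, and hence the thickened torus, are not treated.

The idea is that a group-like invariant turns polynomial identities between weight systems into exact identities between link invariants. We apply this to two identities satisfied by invariants of Milnor's type. The first one produces classes in the first cohomology of a link complement, and the second one makes their cup products vanish. This forces one boundary component of $M$ to carry almost all of the homology of $M$. The same must hold in all finite regular coverings, which leaves only handlebodies.

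Section~\ref{s:ws} fixes notation, and Section~\ref{s:main} contains the statements of the results. We derive the two identities in Section~\ref{s:lie} and realize their terms as invariants of links in handlebodies in Section~\ref{s:hb}. Section~\ref{s:cov} deals with coverings. The cohomology classes are constructed in Section~\ref{s:coh} and used in Section~\ref{s:genus}. Section~\ref{s:end} completes the proofs.

\section{Weight systems and twist families}\label{s:ws}

Manifolds are piecewise linear, $3$-manifolds are compact and connected, and links are oriented. We use rational coefficients, but the proofs work over every field of characteristic zero.

Each double point of a singular link in $M$ is equipped with a local orientation of $M$. In an oriented manifold we use the given orientation. A link invariant extends to singular links by subtracting the negative resolution of a double point from the positive one. It has degree at most $d$ if it vanishes on singular links with more than $d$ double points. The invariants of finite degree form a filtered algebra $\V(M)$ under pointwise multiplication.

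A {\em chord diagram} in $M$ is a singular link up to isotopy and crossing changes. Its double points are called chords. A {\em weight system} of degree $d$ is a function on diagrams with $d$ chords that satisfies the four-term and framing independence relations and changes sign when a local orientation is reversed. Weight systems form a graded commutative algebra $W(M)$ with
$$(ww')(D)=\sum w(D')\,w'(D''),$$
where the sum runs over the ways of distributing the chords of $D$ to $D'$ and $D''$. It is the graded dual of the coalgebra $\Ab(M)$ of $\pi_1(M)$-labeled chord diagrams of \cite{Lie}. An invariant of degree at most $d$ restricts to a weight system of degree $d$, its {\em symbol}. In this way $\gr\V(M)$ becomes a subalgebra of $W(M)$.

\begin{defi}
(1) A {\em group-like universal Vassiliev invariant} for $M$ is a link invariant $Z$ with values in the completion of $\Ab(M)$ such that $\Delta Z(L)=Z(L)\otimes Z(L)$ for every link $L$, and such that the value of $Z$ on a singular link is its chord diagram plus terms of higher degree.

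(2) An {\em integral} on a graded algebra of weight systems is an algebra homomorphism $\I$ into the algebra of Vassiliev invariants such that, for $w$ of degree $d$, the invariant $\I(w)$ has degree at most $d$ and symbol $w$.
\end{defi}

An invariant $Z$ as in (1) gives the integral $\I(w)=w\circ Z$ on $W(M)$.

Let $L$ be a singular link with $k$ double points. For $n\in\Z^k$ let $L(n)$ be the link obtained by replacing the $i$-th double point by the two-strand braid $\sigma^{2n_i-1}$. We call this the {\em twist family} of $L$ (compare \cite{Dea}, \cite{Tra}). Taking a difference in the variable $n_i$ creates a double point. So for an invariant $v$ of degree at most $d$ with symbol $w$, the function $v(L(n))$ is a polynomial of degree at most $d$, and its part of degree $d$ is
\begin{equation}\label{e:ev}
\ev_L(w)=\sum_{m_1+\dots+m_k=d} w(L^m)\,\frac{n_1^{m_1}\cdots n_k^{m_k}}{m_1!\cdots m_k!}.
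\end{equation}
Here $L^m$ is the diagram with $m_i$ parallel copies of the $i$-th chord. The map $\ev_L$ is an algebra homomorphism. In the same way, a crossing change of $L$ alters $v(L(n))$ by a polynomial of degree at most $d-1$. Its part of degree $d-1$ is given by values of $w$ on diagrams that have a chord at this crossing.

\section{Main results}\label{s:main}

\begin{theorem}\label{t:surf}
Let $M$ be an interval bundle over a closed surface of negative Euler characteristic. Then the filtered algebras $\V(M)$ and $\gr\V(M)$ are not isomorphic. In particular $M$ has no group-like universal Vassiliev invariant, and the same is true if $\Ab(M)$ is replaced by a graded quotient coalgebra on which all symbols are defined.
\end{theorem}

A {\em punctured handlebody} is an orientable handlebody from which finitely many open balls, possibly none, have been removed.

\begin{theorem}\label{t:class}
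Let $M$ be a $3$-manifold whose fundamental group is not virtually solvable. If $M$ is orientable, then the following are equivalent.
\begin{itemize}
\item[(1)] $M$ has a group-like universal Vassiliev invariant.
\item[(2)] $W(M)$ has an integral.
\item[(3)] $M$ is a punctured handlebody.
\end{itemize}
If $M$ is non-orientable, then each of (1) and (2) implies that the orientation covering of $M$ is a punctured handlebody.
\end{theorem}

Both theorems follow from one inequality. A {\em cut system} in an oriented $3$-manifold $N$ is a family of disjoint, connected, oriented, properly embedded surfaces whose union has connected complement.

\begin{theorem}\label{t:genus}
Let $p:N\to M$ be a finite regular covering with $N$ oriented. Assume that
\begin{itemize}
\item[(a)] $W(M)$ has an integral, or
\item[(b)] $N=\Sigma\times[0,1]$ for a closed surface $\Sigma$, and $\gr\V(M)$ has an integral.
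\end{itemize}
Let $S_1,\dots,S_5$ be a cut system in $N$, and let
$$\beta=\dim\ker\Big(H^1(N;\Q)\longrightarrow\bigoplus_{i=1}^5H^1(S_i;\Q)\Big).$$
Then $N$ has a boundary component of genus at least $\beta-4$.
\end{theorem}

The conclusion includes the assertion that $N$ is not closed. Sections~\ref{s:lie} to~\ref{s:genus} contain the proof of Theorem~\ref{t:genus}.

\section{Computations with Lie series}\label{s:lie}

Let $r\geq5$, and let $\f=\prod_d\f_d\subset\Q\langle\langle X_1,\dots,X_r\rangle\rangle$ be the completed free Lie algebra. For $z\in\f$ write $z_{i_1\dots i_d}$ for the coefficient of $X_{i_1}\cdots X_{i_d}$, and put $\nu_i=z_i$. Let $\PP$ be the algebra of polynomials in these coefficients that are invariant under conjugation by $\exp\f$.

We identify $\f_2$ with $\Lambda^2\f_1$ by $[X_i,X_j]\leftrightarrow X_i\wedge X_j$. Let $\nu$ and $\omega$ be the linear and quadratic parts of $z$, and put $P=\nu\wedge\omega$. Our first identity is
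\begin{equation}\label{e:first}
\nu\wedge P=0.
\end{equation}
For distinct indices, the components of $P$ and further polynomials $C_{abcd}$ are given by
\begin{align*}
P_{abc}&=\nu_az_{bc}+\nu_bz_{ca}+\nu_cz_{ab},\\
C_{abcd}&=\nu_az_{bcd}+\nu_bz_{cda}+\nu_cz_{dab}+\nu_dz_{abc}+z_{ab}z_{cd}+z_{bc}z_{da}.
\end{align*}
Each of them is half the sum of the coefficients in $z^2$ of the cyclic rotations of a word. Such a sum is a trace. Hence $\nu_i$, $P_{abc}$, and $C_{abcd}$ lie in $\PP$.

Fix distinct indices $j,k\geq4$. For distinct $a,b\leq 3$ put $U_{ab}=C_{ajkb}-C_{bjka}$, and define
\begin{equation}\label{e:R}
R=\nu_2(\nu_1U_{23}+\nu_2U_{31}+\nu_3U_{12})+P_{12j}P_{23k}-P_{12k}P_{23j}+2P_{123}P_{2jk}.
\end{equation}
The next lemma is our second identity.

\begin{lemma}\label{l:R}
For some $e\geq0$ we have $\nu_1^eR\in\nu_j\PP+\nu_k\PP$.
\end{lemma}
\begin{pf}
We first check that $R=0$ when $\nu_j=\nu_k=0$. For $a\leq3$ put $x_a=z_{aj}$, $y_a=z_{ak}$, and $u_a=z_{jka}-z_{ajk}$. Then
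$$P_{abj}=\nu_ax_b-\nu_bx_a,\qquad P_{abk}=\nu_ay_b-\nu_by_a,\qquad P_{2jk}=\nu_2z_{jk},$$
$$U_{ab}=(\nu_au_b-\nu_bu_a)-(x_ay_b-x_by_a)-2z_{jk}z_{ab}.$$
Let $T$ be the determinant with rows $(\nu_a)$, $(x_a)$, $(y_a)$, where $a=1,2,3$. The bracket in (\ref{e:R}) equals $-T-2z_{jk}P_{123}$, and $P_{12j}P_{23k}-P_{12k}P_{23j}=\nu_2T$. So $R=0$ in this case. It follows that
\begin{equation}\label{e:cof}
R=\nu_jR_j+\nu_kR_k
\end{equation}
with polynomials $R_j,R_k$ that need not be invariant.

For $d\geq2$ choose a complement of $[\f_{d-1},X_1]$ in $\f_d$. If $\nu_1\neq0$, then the substitution $X_1\mapsto\nu$ is an automorphism of $\f$. It carries this complement to a complement $\mathfrak c_d(\nu)$ of $[\f_{d-1},\nu]$. Degree by degree, we can conjugate $z$ to an element $z^\circ$ whose part of degree $d$ lies in $\mathfrak c_d(\nu)$ for all $d\geq 2$. The coefficients of $z^\circ$ are polynomials in those of $z$ and in $\nu_1^{-1}$.

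The element $z^\circ$ is unique. Indeed, suppose that $\exp(a)z^\circ\exp(-a)$ has the same property. After multiplying $\exp(a)$ on the right by some $\exp(tz^\circ)$, we may assume that the linear part of $a$ is not a non-zero multiple of $\nu$. If $a\neq0$, then its lowest term $a_d$ satisfies $[a_d,\nu]\in\mathfrak c_{d+1}(\nu)$, hence $[a_d,\nu]=0$. This is impossible, because a free generator of a free Lie algebra commutes only with its multiples.

So the coefficients of $z^\circ$ lie in $\PP[\nu_1^{-1}]$. The lemma follows by evaluating (\ref{e:cof}) at $z^\circ$.
\end{pf}

\section{Invariants of links in a handlebody}\label{s:hb}

We now turn the elements of $\PP$ into link invariants. The construction is a variant of Milnor's (\cite{Mil}), and the degree estimate is analogous to the one for string links in \cite{BN2}.

Let $\Sigma_r\subset\R^2$ be a disk with $r$ holes, and let $H_r=\Sigma_r\times[0,1]\subset\R^3$. Linking numbers and zero framings refer to $\R^3$. Join the holes to the outer boundary by disjoint arcs $d_1,\dots,d_r$, and let $\eta_i\in H^1(H_r)$ be dual to the disk $d_i\times[0,1]$. Choose a basepoint on the top face $\Sigma_r\times1$. Let $t_i$ be a based loop on the top face that crosses $d_i$ once, positively, and avoids the other arcs. Let $c_i$ be the boundary of $d_i\times[0,1]$, joined to the basepoint on the top face without crossing the arcs.

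Fix $J\subset\{1,\dots,r\}$. We consider ordered links $L\cup O$ in a fixed homotopy class, where $O$ is a null-homotopic component and $L=\bigcup_{i\in J}K_i$ satisfies
\begin{equation}\label{e:dual}
\eta_i(K_j)=\delta_{ij}\qquad(i,j\in J).
\end{equation}
Let $\mu_i$ and $\ell_i$ be the meridian and the zero-framed longitude of $K_i$. The group $H_1(H_r\setminus L)$ is free on the $\mu_i$ and the $t_j$. In this group we have, for $i\in J$,
\begin{equation}\label{e:hom}
c_i=\mu_i,\qquad \ell_i=t_i+\sum_{j\notin J}\eta_j(K_i)\,t_j+\sum_{j\in J\setminus\{i\}}\lambda_{ij}\,\mu_j,
\end{equation}
where $\lambda_{ij}=\lambda_{ji}=\lk(K_i,K_j)$.

So the manifold obtained by zero-framed surgery on $L$ has first homology free on the $c_i$ ($i\in J$) and the $t_j$ ($j\notin J$). Its Euler characteristic is $1-r$, so its second rational homology vanishes. By Stallings' theorem (\cite{Sta}), a homomorphism of groups that is bijective on $H_1(\,\cdot\,;\Q)$ and surjective on $H_2(\,\cdot\,;\Q)$ induces an isomorphism of Malcev completions. Hence there is a unique homomorphism $\rho:\pi_1(H_r\setminus L)\to\exp\f$ with
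$$\rho(\ell_i)=1,\quad\rho(c_i)=\exp X_i\quad(i\in J),\qquad\rho(t_j)=\exp X_j\quad(j\notin J).$$

For $f\in\PP$ the number $f(\log\rho(O))$ is an invariant of $L\cup O$, which we denote by $f$ again. It does not change when $O$ crosses itself. We have $\nu_i=\lk(O,K_i)$ for $i\in J$ and $\nu_j=0$ for $j\notin J$.

The {\em weight} of a word is the number of its letters $X_i$ with $i\in J$. Giving each coefficient the weight of its word defines a grading of $\PP$.

\begin{lemma}\label{l:deg}
An element of $\PP$ of weight $d$ is a Vassiliev invariant of degree at most $d$. For every $j$, the coefficient in $\log\rho(c_j)$ of a word of weight $d$ is an invariant of $L$ of degree at most $d-1$.
\end{lemma}
\begin{pf}
Take a diagram on $\Sigma_r$ of a singular link, and index its resolutions by $\varepsilon\in\{0,1\}^k$. Let $\F_q$ ($q=0,1$) be the space of power series depending on $\varepsilon$ in which the coefficient of every word of weight $d$ is a polynomial in $\varepsilon$ of degree at most $d-q$. Then $\F_0$ is an algebra, $\F_1$ is an ideal of $\F_0$, and $\varepsilon_i\F_1\subset\F_0$.

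Cut the projection of $L$ at its crossings and at the arcs $d_i$. Each piece has a Wirtinger meridian, whose image under $\rho$ we write as $\exp y$. We claim that $y\in\F_1$ for all pieces and $\log\rho(t_i)\in\F_0$ for all $i$. Assume this for words of length less than $l$.

When we pass from one piece to the next, $y$ is conjugated by $\rho(t_i)^{\pm1}$ or by $\exp(\pm\delta y')$. Here $y'$ belongs to the other strand at a crossing, and $\delta$ is one of $0,1,\varepsilon_i,1-\varepsilon_i$. So the parts of length $l$ of all $y$ on one component $K_i$ agree modulo $\F_1$. The loop $c_i$ is a product of Wirtinger meridians and their inverses. By (\ref{e:dual}) and the Campbell--Hausdorff formula, this common part is congruent modulo $\F_1$ to the part of length $l$ of $\log\rho(c_i)=X_i$. So it lies in $\F_1$.

Next, $\rho(\ell_i)$ is a product of conjugating elements as above and of a power of a meridian whose exponent is affine in $\varepsilon$. By (\ref{e:dual}), the parts of length $l$ of $\log\rho(t_i)$ and of $\log\rho(\ell_i)=0$ agree modulo $\F_0$ for $i\in J$. For $j\notin J$ we have $\log\rho(t_j)=X_j\in\F_0$. This proves the claim.

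It follows that $\log\rho(c_j)\in\F_1$. Since $\rho(O)$ is a product of conjugating elements as above, we also have $\log\rho(O)\in\F_0$.
\end{pf}

Taking symbols therefore defines a homomorphism of graded algebras from $\PP$ to weight systems. We will need to compare different choices of $r$ and $J$.

\begin{lemma}\label{l:comp}
(1) If $6\notin J$, then the invariants $P_{abc}$ with $a,b,c\leq5$ of a link in $H_6$ do not change under the inclusion $H_6\subset H_5$ that fills the last hole.

(2) Let $r=5$ and $J=\{1,\dots,5\}$. Let $P'$ be defined with $J'=\{1,2,3,4\}$ after deleting $K_5$. Then
\begin{equation}\label{e:comp}
P_{124}=P'_{124}-\lambda_{45}P'_{125}-\lambda_{15}P'_{524}-\lambda_{25}P'_{154}+\nu_5Q,
\end{equation}
where $\nu_5=\lk(O,K_5)$ and $Q$ is an invariant of degree at most $2$. The same holds with the indices $4$ and $5$ interchanged.
\end{lemma}
\begin{pf}
(1) The homomorphism for $H_5$ pulls back to the homomorphism for $H_6$ with $X_6=0$, because both kill the longitudes and they agree on the chosen generators.

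(2) Let $\rho'$ be the homomorphism for $J'$. Define homomorphisms $\rho_1$ and $\rho_2$ on $\pi_1(H_5\setminus L)$ by substituting $X_5=0$ in $\rho$ and $X_5=-\sum_{i\leq4}\lambda_{i5}X_i$ in $\rho'$. By (\ref{e:hom}) the linear parts of $\log\rho_1$ and $\log\rho_2$ agree: both map $\mu_i$ to $X_i$ for $i\leq4$, and both kill $\mu_5$ and all $\ell_i$. So the difference of the quadratic parts is a homomorphism $\theta:H_1(H_5\setminus L)\to\f_2$. It vanishes on $\mu_i=c_i$ for $i\leq4$. Hence $\theta(O)=\nu_5\theta(c_5)$.

The value of $P_{124}$ on $\log\rho_1(O)$ is the left side of (\ref{e:comp}). Its value on $\log\rho_2(O)$ is the sum of the first four terms on the right. So (\ref{e:comp}) holds with $Q=(\nu\wedge\theta(c_5))_{124}$. Finally $-\theta(c_5)$ is the quadratic part of $\log\rho_2(c_5)$, whose coefficients have degree at most $1$ by Lemma~\ref{l:deg}.
\end{pf}

\section{Integrals and coverings}\label{s:cov}

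From here to the end of Section~\ref{s:genus} we assume the hypotheses of Theorem~\ref{t:genus}. Let $G$ be the group of deck transformations of $p$.

A {\em $p$-link} is an ordered link in $M$ together with a lift of each component to a closed curve in $N$. We identify it with the link $K_1\cup\dots\cup K_s\subset N$ formed by these lifts. Isotopies, crossing changes, and double points take place in $M$, and the lifts are carried along. The {\em type} of a $p$-link is the tuple of free homotopy classes of the $K_i$ in $N$. Fix a type, and let $\V_p$ and $W_p$ be the algebras of Vassiliev invariants and of weight systems for $p$-links of this type.

The wreath product of $G$ with the symmetric group acts on $p$-links by changing the lifts and the ordering. Let $\Gamma$ be the stabilizer of our type. By homotopy lifting, the $\Gamma$-orbits of $p$-links of this type are the links in $M$ in the corresponding homotopy class. The same holds for chord diagrams. So $\V_p^\Gamma$ and $W_p^\Gamma$ are the direct factors of $\V(M)$ and $W(M)$ that belong to this homotopy class. An integral respects these factors, because it is the identity in degree $0$.

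We use two kinds of elements of $W_p$.
\begin{itemize}
\item For $i\neq j$ and $g\in G$, let $\lambda_{ij}^g$ be the weight system of degree $1$ that counts a double point coming from a point of $K_i\cap gK_j$, with the sign given by the orientation of $N$ at this point. Let $E_{ij}=E_{ji}$ be the span of the $\lambda_{ij}^g$ for $g\in G$, and let $E=\bigoplus_{i<j}E_{ij}$.
\item Let $\kappa:N\to H_r$ be a continuous map, select some of the components, and let $w$ be the symbol of an invariant of ordered links in $H_r$. If all chords of a diagram $D$ are double points in $N$ of the selected sublink, let $\kappa^*w(D)$ be the value of $w$ on the image of this sublink under $\kappa$. Otherwise let $\kappa^*w(D)=0$.
\end{itemize}
The map $\kappa^*$ is a relative of the covering map on chord diagrams in \cite{Lie}. The function $\kappa^*w$ is a weight system, because the condition on the chords holds for all terms of a four-term relation or for none. The map $\kappa^*$ is multiplicative. Let $\B\subset W_p$ be the smallest $\Gamma$-stable subalgebra that contains $E$ and all $\kappa^*w$.

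Call the type {\em ample} if $s\geq4$ and every element of $G$ that moves some free homotopy class of loops in $N$ moves the class of some $K_i$. Every type becomes ample after adding finitely many components.

\begin{prop}\label{p:lift}
For an ample type there is an integral $\I:\B\to\V_p$.
\end{prop}
\begin{pf}
{\em Step 1: $\B^\Gamma$ has an integral.} This is clear in case (a). In case (b) it suffices to show that the generators of $\B$ are symbols of elements of $\V_p$, since we can then average over $\Gamma$. Embed $N$ in $\R^3$. Then $\lambda_{ij}^g$ is the symbol of $\lk(K_i,gK_j)$.

For $\kappa^*w$ it suffices to homotope $\kappa:\Sigma\times[0,1]\to H_r$ to an orientation preserving embedding. We follow an argument of Jaco (\cite{Jac}). Replace $H_r$ by a wedge of circles, and make $\kappa|_{\Sigma\times1}$ transverse to one interior point of each circle. Attach $2$-handles along the preimage curves, and fill the resulting closed surfaces with handlebodies. We obtain a handlebody containing $N$. The map $\kappa$ extends over it, because the complement of the chosen points is contractible. Now shrink this handlebody to a neighborhood of a spine and embed it by general position.

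\smallskip
{\em Step 2: an element $\gamma\in\Gamma$ either acts trivially on $\B$, or $\gamma-1$ has rank at least $2$ on $E$.} If $\gamma$ permutes the components non-trivially, then it moves at least three of the summands $E_{ij}$, and the rank is at least $2$. Otherwise $\gamma=(g_1,\dots,g_s)\in G^s$. It acts trivially on $E_{ij}$ if and only if $g_i=g_j$ is central and preserves the orientation. If it acts trivially on $E_{ik}$ and $E_{jk}$, then it does so on $E_{ij}$. So $\gamma$ acts non-trivially on at least two summands unless all $g_i$ are equal to one orientation preserving element $g$.

In the remaining case $g$ fixes all conjugacy classes of $\pi_1(N)$, because the type is ample. So for every $\kappa$ it preserves the kernel of $\pi_1(\kappa)$ and induces a class preserving automorphism of the image. Such an automorphism of a finitely generated free group is inner (\cite{Gro}, Lemma~1). Hence $\kappa\circ g$ is homotopic to $\kappa$, and $\gamma$ fixes all $\kappa^*w$. The kernel of the action on $E$ is normal in $\Gamma$, so $\gamma$ acts trivially on $\B$.

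Let $\bar\Gamma$ be the quotient of $\Gamma$ that acts faithfully on $\B$.

\smallskip
{\em Step 3: extension along a twist family.} Call a singular $p$-link $L$ {\em full} if for all $i<j$ and $g\in G$ it has a double point counted by $\lambda_{ij}^g$. Then $\ev_L$ is injective on $E$. For $w\in\B^\Gamma$ of degree $d$, let $\Phi(w)\in\Q[n,h]$ be the homogenization of degree $d$ of the polynomial $\I(w)(L(n))$. The map $\Phi$ is an algebra homomorphism congruent to $\ev_L$ modulo $h$. We claim that it has a unique extension to a homomorphism $\B\to\Q(n)[[h]]$ congruent to $\ev_L$, and that the extension maps elements of degree $d$ to homogeneous polynomials of degree $d$.

For a generic $\theta\in E$, the element $\delta=\prod_{\gamma\neq\gamma'}(\gamma\theta-\gamma'\theta)$, where $\gamma,\gamma'\in\bar\Gamma$, lies in $\B^\Gamma$ and satisfies $\ev_L(\delta)\neq0$. Solving a Vandermonde system shows that
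$$\B[\delta^{-1}]\cong\B^\Gamma[\delta^{-1}][T]\Big/\Big(\prod_{\gamma\in\bar\Gamma}(T-\gamma\theta)\Big),\qquad \theta\leftrightarrow T.$$
After applying $\Phi$ to the coefficients, this polynomial has the simple root $\ev_L(\theta)$ modulo $h$. By Hensel's lemma the extension exists, is unique, and has values in $\Q[n,\ev_L(\delta)^{-1}][[h]]$.

By Step~2 all maps $\gamma-\gamma'$ have rank at least $2$ on $E$. So a second generic choice of $\theta$ gives an element $\delta'$ such that $\ev_L(\delta)$ and $\ev_L(\delta')$ have no linear factor in common. By uniqueness the extension has values in $\Q[n][[h]]$. For $t\neq0$ the map $w\mapsto t^{-\deg w}\Phi(w)(tn,th)$ is another extension, so $\Phi(w)$ is homogeneous. This proves the claim.

\smallskip
{\em Step 4: the integral on $\B$.} Double points are created by finger moves along arcs. So every $p$-link has the form $L(0)$ with $L$ full, and we define its invariant $\I(w)$ as the value of $\Phi(w)$ at $n=0$, $h=1$. Two systems of arcs can be made disjoint, so any two choices of $L$ have a common enlargement. By uniqueness in Step~3, setting the additional variables equal to $0$ recovers the smaller families. Hence $\I(w)$ is well-defined, and $\I$ is an algebra homomorphism.

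For $n^0\in\Z^k$ the links $L(n+n^0)$ form a twist family with the same chord diagram as $L$. By uniqueness its homomorphism is $\Phi(w)(n+hn^0,h)$. Therefore $\I(w)(L(n))=\Phi(w)(n,1)$ for all $n$. Every twist family is part of a full one. So $\I(w)$ has degree at most $\deg w$, and by (\ref{e:ev}) its symbol is $w$.
\end{pf}

\section{Cohomology classes determined by an integral}\label{s:coh}

Let $L$ be a $p$-link with three distinguished components $K_1,K_2,K_3$. We add a null-homotopic component $O$, assume that the resulting type is ample, and fix an integral $\I$ as in Proposition~\ref{p:lift}. Put $\widetilde L=p^{-1}(p(L))$ and $Y=N\setminus\widetilde L$.

A {\em chart} consists of a map $\kappa:N\to H_r$, a set $J$ with $\{1,2,3\}\subsetneq J\subset\{1,\dots,r\}$, and distinct components $K_i$ ($i\in J$) of $L$, including the distinguished ones, that satisfy (\ref{e:dual}). Here we write $\eta_i$ for $\kappa^*\eta_i$. Given a chart, we select $O$ and the components $K_i$ ($i\in J$). For $f\in\PP$ we take the symbol from Section~\ref{s:hb} and apply $\kappa^*$ and $\I$. The result is denoted by the bold letter $\mathbf f\in\V_p$. The map $f\mapsto\mathbf f$ is an algebra homomorphism.

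For $a=1,2,3$ fix a point $q_a\in K_a$ and a small oriented half-disk that has $q_a$ on its boundary and is positively transverse to $K_a$. Fix a point $*_a\in Y$ in this half-disk. A {\em tripod} is an oriented disk $\Delta\subset N$ that is mapped injectively by $p$, agrees with these half-disks near $q_1,q_2,q_3$, and meets $\widetilde L$ only in these three points. We require them to occur on $\partial\Delta$ in this cyclic order. A tripod determines homotopy classes of paths in $Y$ from $*_1$ to $*_2$ and from $*_2$ to $*_3$, and every pair of classes occurs.

The singular $p$-link $L\cup\partial\Delta$ has a twist family $L\cup O(n_1,n_2,n_3)$ in which $O$ winds $n_a$ times around $K_a$ near $q_a$. On this family $\mathbf f$ is a polynomial. We write $[n_1n_2]\mathbf f$ for the coefficient of $n_1n_2$, and so on. Setting $n_3=0$ amounts to retracting $\Delta$ from $q_3$. This leaves a {\em band} from $q_1$ to $q_2$. So $[n_an_b]\mathbf f$ depends only on the isotopy class of the band from $q_a$ to $q_b$. A disk that touches $\widetilde L$ only in $q_a$ can be shrunk to a standard one. So the coefficients of monomials in at most one variable do not depend on the tripod at all.

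Symbols can be computed in the handlebody. If a finite graph in $N$ is mapped injectively by $p$, then on a thin neighborhood of it $\kappa$ is homotopic to an orientation preserving embedding. For singular links in this neighborhood the symbol of $\mathbf f$ is that of $f$ composed with the embedding. For a tripod in $H_r$, the element $\rho(O(n))$ is the product of three elements $\exp(n_a\xi_a)$ in a fixed order, where $\exp\xi_a$ is the image of a meridian of $K_a$. The linear part of $\xi_a$ is $X_a$. Let $\xi_a'$ be its quadratic part. Writing $n=n_1X_1+n_2X_2+n_3X_3$, we get
\begin{equation}\label{e:model}
\nu=n,\qquad P=n\wedge\sum_{a=1}^3n_a\xi'_a\ \pm\ \tfrac12\,n_1n_2n_3\,X_1\wedge X_2\wedge X_3,
\end{equation}
with a sign that does not depend on the tripod. Replacing the path $\alpha$ from $*_1$ to $*_2$ by $\alpha g$, for a loop $g$ at $*_2$, conjugates $\xi_2$ relative to $\xi_1$. If $\bar g$ denotes the linear part of $\log\rho(g)$, then
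\begin{equation}\label{e:change}
[n_1n_2]P\quad\mbox{changes by}\quad-X_1\wedge X_2\wedge\bar g.
\end{equation}

\begin{lemma}\label{l:coef}
On the family of a tripod we have $\boldsymbol\nu=n$. The only coefficients of $\bP$ that can depend on the tripod are $[n_an_b]\bP_{abj}$, where $a,b\leq3$ are distinct. Such a coefficient depends only on the homotopy class in $Y$ of the path from $*_a$ to $*_b$.
\end{lemma}
\begin{pf}
The components of $\bP$ have degree at most $3$. By (\ref{e:ev}) the cubic part of $\bP$ is that of (\ref{e:model}), and $\boldsymbol\nu=n+\nu^0$ for a constant vector $\nu^0$.

Two bands in the same homotopy class differ by isotopies, full twists, and passages of the projected band through itself. These moves are self-crossings of $p(O)$. The symbol of $\bP$ vanishes on diagrams that have a chord with both ends on $O$. So a self-crossing alters $\bP$ by a polynomial of degree at most $1$, and $[n_an_b]\bP$ depends only on the homotopy class.

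For two bands from $q_1$ to $q_2$, the polynomials $\bP|_{n_3=0}$ differ by $n_1n_2D$ with a constant $D\in\Lambda^3\f_1$. By (\ref{e:first}) we have $(n_1X_1+n_2X_2+\nu^0)\wedge D=0$. Hence $D\in X_1\wedge X_2\wedge\f_1$ and $\nu^0\wedge D=0$. The first relation, and its analogues for the other two bands, give the statement about $\bP$.

If the two bands differ by a passage through $K_j$ with $j\in J$, then $D$ is determined by the symbol. So $D=\pm X_1\wedge X_2\wedge X_j$ by (\ref{e:change}). Since $J$ contains $3$ and a further index, $\nu^0$ lies in the span of $X_1$ and $X_2$. The same argument for the other two bands gives $\nu^0=0$.
\end{pf}

For $j\geq4$, a path $\alpha$ from $*_1$ to $*_2$, and a path $\alpha'$ from $*_2$ to $*_3$, put
$$x_j(\alpha)=-[n_1n_2]\bP_{12j},\qquad y_j(\alpha')=-[n_2n_3]\bP_{23j}.$$
By (\ref{e:first}) and Lemma~\ref{l:coef} we have $n_1\bP_{23j}+n_2\bP_{31j}+n_3\bP_{12j}=0$. The coefficient of $n_1n_2n_3$ shows that $x_j(\alpha)+y_j(\alpha')$ depends only on the composite path $\alpha\alpha'$. So for $g\in\pi_1(Y,*_2)$ the number
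\begin{equation}\label{e:phi}
\phi_j(g)=x_j(\alpha g)-x_j(\alpha)=y_j(g\alpha')-y_j(\alpha')
\end{equation}
is independent of $\alpha$ and $\alpha'$. Therefore $\phi_j$ is a homomorphism, that is, a class in $H^1(Y;\Q)$.

\begin{prop}\label{p:cup}
The classes $\phi_4,\dots,\phi_r$ of a chart have the following properties.
\begin{itemize}
\item[(1)] If $j\in J$, then $\phi_j$ is $1$ on the meridian of $K_j$ and $0$ on the meridians of all other components of $\widetilde L$.
\item[(2)] If $j\notin J$, then $\phi_j=\eta_j-\sum_{i\in J}\eta_j(K_i)\,\eta_i$.
\item[(3)] $\phi_j\cup\phi_k=0$ in $H^2(Y;\Q)$ for all $j,k$.
\end{itemize}
\end{prop}
\begin{pf}
(1) Pass the band through a component of $\widetilde L$. The change of $x_j$ is determined by the symbol. It is zero unless the component is one of the $K_i$ with $i\in J$, and then it is given by (\ref{e:change}) with $\bar g=X_i$.

(2) Here $P_{12j}$ has weight $2$, so $x_j$ itself is determined by the symbol. By (\ref{e:change}), $\phi_j(g)$ is the coefficient of $X_j$ in $\bar g$. As a class on the link complement in $H_r$, this coefficient vanishes on all $\mu_i$ and $\ell_i$ and has the value $\delta_{jk}$ on $t_k$ for $k\notin J$. By (\ref{e:hom}) these conditions characterize the stated class.

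(3) Let $j\neq k$. By Lemmas~\ref{l:R} and~\ref{l:coef} we have $n_1^e\mathbf R=0$, hence $\mathbf R=0$, on the family of every tripod. Take the coefficient of $n_1n_2^2n_3$ in (\ref{e:R}), and put $u_{ab}=[n_an_b]\mathbf U_{ab}$. By Lemma~\ref{l:coef} the polynomial $\bP_{2jk}$ does not depend on the tripod, and we obtain
\begin{equation}\label{e:cocycle}
u_{12}+u_{23}+u_{31}+x_j(\alpha)y_k(\alpha')-x_k(\alpha)y_j(\alpha')=f_1(\alpha)+f_2(\alpha')+f_3(\alpha\alpha').
\end{equation}
The functions $f_i$ collect the products in which at most one factor depends on the tripod. They depend only on homotopy classes.

So $u_{12}+u_{23}+u_{31}$ depends only on the homotopy classes of $\alpha$ and $\alpha'$. We claim that each $u_{ab}$ depends only on the homotopy class of its band. Suppose first that the projected band passes through itself. Complete it to a tripod whose third leg branches off between the two places involved. The move changes the other two bands only by isotopies, so it does not change $u_{ab}$. Next, let $\tau_{ab}$ be the change of $u_{ab}$ under a positive full twist of its band in a given tripod. Twisting one leg at a time gives
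$$\tau_{12}+\tau_{31}=\tau_{12}+\tau_{23}=\tau_{23}+\tau_{31}=0.$$
So all $\tau_{ab}$ vanish, which proves the claim.

Now replace $\alpha$ and $\alpha'$ in (\ref{e:cocycle}) by $\alpha g$ and $g'\alpha'$, and use (\ref{e:phi}). We find functions $F_i$ on $\pi_1(Y,*_2)$ with
$$\phi_j(g)\phi_k(g')-\phi_k(g)\phi_j(g')=F_1(g)+F_2(g')+F_3(gg').$$
Setting $g=1$ or $g'=1$ shows that the right side equals $F(gg')-F(g)-F(g')$, where $F=F_3-F_3(1)$. So the left side, which represents $2\,\phi_j\cup\phi_k$, is a coboundary. The cup product therefore vanishes in the cohomology of $\pi_1(Y)$, and hence in that of $Y$.
\end{pf}

\section{The genus of the boundary}\label{s:genus}

\begin{pf}[Proof of Theorem~\ref{t:genus}]
The cut system defines a map $\kappa$ from $N$ to a wedge of five circles that is constant outside collars of the $S_i$. We regard it as a map to $H_5$. The class $\eta_i$ is dual to $S_i$. Choose loops $K_1,K_2,K_3$ with $\eta_i(K_a)=\delta_{ia}$ for all $i\leq5$.

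Let $\Xi\subset H^1(N;\Z)$ consist of the classes that vanish on $S_1,\dots,S_5$ and on $K_1,K_2,K_3$. This group has rank $\beta-3$ and contains $\eta_4$ and $\eta_5$. A class $\chi\in\Xi$ is represented by a map to the circle that sends the collars to the basepoint. So there is a map $\kappa_\chi:N\to H_6$ with $\eta_6=\chi$ whose composition with $H_6\subset H_5$ is homotopic to $\kappa$.

Put $m=\beta-4\geq1$. A class in $\Xi$ that vanishes on all loops $A$ with $\eta_i(A)=\delta_{i4}$ ($i\leq5$) is a multiple of $\eta_5$. So there are such loops $A_1,\dots,A_m$ that are linearly independent as functionals on $\Xi$. In the same way choose $B_1,\dots,B_m$ with $\eta_i(B_l)=\delta_{i5}$. Let $L$ be a $p$-link consisting of all $K_a$, $A_k$, $B_l$, and of further components that make the type ample. We apply Section~\ref{s:coh} to $L$, with one integral $\I$ and several charts. For a component $F$ of $\partial N$ and classes $\phi,\phi'\in H^1(Y;\Q)$, write $\langle\phi,\phi'\rangle_F$ for the value of $\phi\cup\phi'$ on $F$.

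\smallskip
{\em One curve.} Let $A$ be one of the $A_k$. Let $\phi_A$ be the class $\phi_4$ of the chart with map $\kappa$, $J=\{1,2,3,4\}$, and $K_4=A$. By Lemma~\ref{l:comp}(1), the chart with $\kappa_\chi$ in place of $\kappa$ has the same class $\phi_4$. By Proposition~\ref{p:cup}(2) its class $\phi_6$ is $\chi-\chi(A)\eta_4$. So Proposition~\ref{p:cup}(3) gives
\begin{equation}\label{e:sA}
\langle\chi,\phi_A\rangle_F=s_F(A)\,\chi(A)\quad\mbox{for all }\chi\in\Xi,\qquad\mbox{where }s_F(A)=\langle\eta_4,\phi_A\rangle_F.
\end{equation}
The class $\eta_4\cup\phi_A$ vanishes on the total boundary of the exterior of $\widetilde L$. By Proposition~\ref{p:cup}(1) the torus around $A$ contributes $\pm1$, and the tori around the other components contribute $0$. Hence
\begin{equation}\label{e:sum}
\sum_{F\subset\partial N}s_F(A)=\pm1.
\end{equation}
For $B$ one of the $B_l$ we define $\phi_B$ as the class $\phi_5$ of the chart with $J=\{1,2,3,5\}$ and $K_5=B$. The analogue of (\ref{e:sA}) holds with $s_F(B)=\langle\eta_5,\phi_B\rangle_F$.

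\smallskip
{\em Two curves.} Consider the chart with map $\kappa$, $J=\{1,\dots,5\}$, $K_4=A$, and $K_5=B$. Take symbols in (\ref{e:comp}), apply $\kappa^*$ and $\I$, and evaluate on the family of a tripod. The term containing $\nu_5$ vanishes by Lemma~\ref{l:coef}. The invariants obtained from the $\lambda_{i5}$ have degree at most $1$, and their symbols vanish on chords that meet $O$. So they are constants depending only on $L$. Let $\lambda$ be the constant obtained from $\lambda_{45}=\lambda_{54}$. By Lemma~\ref{l:coef}, the coefficients of $n_1n_2$ in $\bP'_{524}$ and $\bP'_{154}$ do not depend on the tripod. Thus (\ref{e:phi}) and Proposition~\ref{p:cup}(2) show that the classes of this chart are
$$\phi_4=\phi_A-\lambda\eta_5,\qquad\phi_5=\phi_B-\lambda\eta_4.$$
Their cup product vanishes, and $\eta_4\cup\eta_5=0$. So for every $F$
\begin{equation}\label{e:AB}
\langle\phi_A,\phi_B\rangle_F+\lambda\,\big(s_F(A)-s_F(B)\big)=0.
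\end{equation}

Change one crossing between $A$ and $B$ in $N$. This changes $\lambda$ by $\pm1$. It does not change the restrictions of $\phi_A$ and $\phi_B$ to $F$. Indeed, they can be computed from bands that avoid the crossing, and the symbols of their charts vanish on diagrams with a chord between $A$ and $B$. So (\ref{e:AB}) holds for two values of $\lambda$, and we conclude that
\begin{equation}\label{e:orth}
\langle\phi_{A_k},\phi_{B_l}\rangle_F=0,\qquad s_F(A_k)=s_F(B_l)\qquad\mbox{for all }k,l.
\end{equation}

By (\ref{e:sum}) there is a component $F$ of $\partial N$ for which the common value $s_F$ is not zero. By (\ref{e:sA}) the classes $\phi_{A_k}$ then span a subspace of dimension $m$ of $H^1(F;\Q)$, and so do the classes $\phi_{B_l}$. By (\ref{e:orth}) these subspaces are orthogonal for the intersection form of $F$. Hence the genus of $F$ is at least $m$.
\end{pf}

\section{Closed surfaces and general $3$-manifolds}\label{s:end}

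\begin{pf}[Proof of Theorem~\ref{t:surf}]
Suppose that there is an isomorphism of filtered algebras $\gr\V(M)\to\V(M)$. Composing it with the inverse of the induced automorphism of $\gr\V(M)$ gives an integral on $\gr\V(M)$. An invariant $Z$ as in the second sentence of the theorem also gives such an integral, by $w\mapsto w\circ Z$.

The manifold $M$ has a finite regular covering $N=\Sigma\times[0,1]$, where $\Sigma$ is closed and oriented of genus $g\geq10$. Take five disjoint simple closed curves with connected complement in $\Sigma$, and let $S_1,\dots,S_5$ be the annuli over them. Then $\beta=2g-5$. Theorem~\ref{t:genus} gives $g\geq2g-9$, a contradiction.
\end{pf}

For Theorem~\ref{t:class} we need some known results, which rest on geometrization.

\begin{fact}\label{f:3m}
Let $M$ be an orientable $3$-manifold.

(1) The group $\pi_1(M)$ is residually finite {\rm(\cite{He2})}.

(2) If $\pi_1(M)$ is not virtually solvable, then a subgroup of finite index maps onto a non-abelian free group {\rm(see \cite{AFW}; the main cases are due to \cite{CLR} and \cite{Ago})}.

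(3) Let $F$ be a boundary component of positive genus such that $\pi_1(F)\to\pi_1(M)$ is onto. Then, after filling the boundary spheres with balls, $M$ is a compression body. This means that it is a boundary connected sum of solid tori and of products of closed surfaces with $[0,1]$, where $F$ is the sum of one boundary component of each summand. {\rm(This follows from the loop theorem, the Poincar\'e conjecture, and Theorem~10.2 of \cite{He1}.)}
\end{fact}

We add three elementary remarks about an oriented $3$-manifold $N$. First, an epimorphism from $\pi_1(N)$ onto a free group of rank $k$ yields a cut system with $k$ surfaces. For this, map $N$ to a wedge of circles, take transverse preimages of points, and keep components that lie outside a maximal tree of the dual graph. Second, disjoint connected oriented surfaces form a cut system if and only if their classes in $H_2(N,\partial N;\Q)$ are independent. So in a finite covering we get a cut system by choosing one component over each surface. Third, the sum of the genera of the components of $\partial N$ is at most $b_1(N)$. We denote the largest of these genera by $g_{\max}(N)$.

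\medskip
\begin{pf}[Proof of Theorem~\ref{t:class}]
Removing balls affects neither links nor chord diagrams. So (3) implies (1) by \cite{AMR} and Section~4 of \cite{Lie}. We have seen that (1) implies (2).

Assume (2). Let $M_0$ be $M$ if $M$ is orientable, and the orientation covering otherwise. Every finite covering of $M_0$ is covered by a finite regular covering of $M$. By Fact~\ref{f:3m}(2) there is a finite regular covering of $M$ that is oriented and has a cut system with six surfaces. For five of them we have $\beta\geq6$. By Theorem~\ref{t:genus} this covering has a boundary component of genus at least $2$. So $M_0$ has a boundary component $F$ of genus at least $2$.

\smallskip
{\em No finite covering of $M_0$ has two boundary components of genus at least $2$.} Suppose that $N_0$ is such a covering. We may assume that it has a cut system $S_1,\dots,S_6$. Put $c=\sum_{i\leq5}b_1(S_i)$. Let $N_1\to N_0$ be the cyclic covering of degree $c+5$ dual to $S_6$. The surfaces $S_1,\dots,S_5$ lift homeomorphically to $N_1$. Let $N\to N_1$ be a finite covering that is regular over $M$, and let $d$ be its degree. Choose one component $S_i'\subset N$ over each lift. Then $b_1(S_i')\leq d\,b_1(S_i)$, so $\beta\geq b_1(N)-dc$.

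Fix a component of $\partial N$ of maximal genus. It does not lie over one of the two given components of $\partial N_0$. The preimage of that component has total genus greater than $d(c+5)$. Therefore
$$\beta-4\geq b_1(N)-dc-4> g_{\max}(N)+5d-4>g_{\max}(N),$$
contrary to Theorem~\ref{t:genus}.

\smallskip
{\em The map $\pi_1(F)\to\pi=\pi_1(M_0)$ is onto.} We use the doubling argument of \cite{LN}. Let $\pi_F$ be the image, and suppose that $g\in\pi\setminus\pi_F$. The double of $M_0$ along $F$ has fundamental group $\pi*_{\pi_F}\pi$. Write $x$ and $x'$ for the two copies in this group of an element $x\in\pi$. Then $g\neq g'$. By Fact~\ref{f:3m}(1) there is a homomorphism $q$ to a finite group with $q(g)\neq q(g')$. So $\{x\in\pi\mid q(x)=q(x')\}$ is a proper subgroup of finite index that contains $\pi_F$. In the corresponding covering $F$ has a lift of degree one, so its preimage is disconnected. This contradicts the previous step.

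\smallskip
By Fact~\ref{f:3m}(3), $M_0$ is a compression body with balls removed. All its boundary components other than $F$ are spheres or tori. It remains to exclude tori. If there is one, then a disk splits $M_0$ into $T^2\times[0,1]$ and a manifold $M'$. We have $b_1(M')>0$, because $F$ has genus at least $2$. Map $\pi=\Z^2*\pi_1(M')$ to $\Z/5\times\Z/5$ so that each free factor maps onto the corresponding direct factor. The associated covering has at least five boundary tori. The $25$ lifts of the disk cut it into $10$ pieces, so five of these lifts form a cut system.

Pass to a further finite covering $N$ that is regular over $M$. It again has at least five boundary tori and a cut system of five disks, and $g_{\max}(N)\geq2$. So $\beta=b_1(N)\geq g_{\max}(N)+5$, contrary to Theorem~\ref{t:genus}. Hence $M_0$ is a punctured handlebody.
\end{pf}

\end{document}
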